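# THE ETO–YOSHIDA BOUNDS FOR REES ALGEBRAS BY COUNTING LENGTHS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give short proofs of the theorems of Eto and Yoshida on the Hilbert-Kunz multiplicity of Rees algebras and extended Rees algebras, including the case of equality. The proofs apply to every Noetherian local ring of prime characteristic and positive dimension, and use neither tight closure nor Stirling numbers. We also recover the formula for Rees algebras over Veronese subrings.

## INTRODUCTION

In what follows, $(A,\mathfrak m,k)$ is a Noetherian local ring of characteristic $p>0$ and dimension $d\ge1$, the ideal $I$ is $\mathfrak m$-primary, and $q$ runs through the powers of $p$. Our subject is the Hilbert-Kunz multiplicity of the Rees algebra $R(I)=A[It]$, the extended Rees algebra $R'(I)=A[It,t^{-1}]$ and the associated graded ring $G(I)$.

The Hilbert-Kunz multiplicity $e_{HK}$ originates in work of Kunz [10] and Monsky [13]. Eto and Yoshida [4] bounded it for these three algebras by invariants of $A$. Their upper bound for $R(I)$ involves the constant
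$$c(d)=\frac d2+\frac d{(d+1)!}.$$

Their proof has three substantial ingredients. The constant comes from a formula for Segre products, derived with Stirling numbers and beta integrals. The case of equality is reduced to complete domains and settled with the length criterion for tight closure of Hochster and Huneke [6, Theorem 8.17]. The comparison of $R'(\mathfrak m)$ with $R(\mathfrak m)$ uses an estimate for numbers of generators, obtained from $G(\mathfrak m)$ modulo its zeroth local cohomology.

Later work has refined the first ingredient. Miller and Swanson [12] and Robinson and Swanson [14] found the Hilbert-Kunz functions of the Segre products. Goel, Koley and Verma [5] found that of $(I,It)R(I)$ for a parameter ideal $I$ in a Cohen–Macaulay ring. For arbitrary $A$, we know of no proof of the full theorems other than the original one. This suggests the following.

**Question.** *Can the bounds and the case of equality be obtained from elementary length estimates alone?*

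We show that they can, by reproving both main theorems of [4].

**Theorem 1** (Eto–Yoshida). *Every $\mathfrak m$-primary ideal $I$ satisfies*
$$e_{HK}(I)\le e_{HK}\big((t^{-1},R'(I)_+)R'(I)\big)\le e_{HK}(G(I))\le e(I).$$

**Theorem 2** (Eto–Yoshida). *One has*
$$e_{HK}(R'(\mathfrak m))\le e_{HK}(R(\mathfrak m))\le c(d)\,e(A),$$
*and the second inequality is an equality exactly when $e_{HK}(A)=e(A)$.*

We also prove the stronger versions given in [4]: Theorem 1 for filtrations, and the upper bound of Theorem 2, with its case of equality, for every $I$.

The first inequality of Theorem 1 is a telescoping sum. For Theorem 2, we write the defect $c(d)e(I)-e_{HK}(R(I))$ as a limit of normalized sums of lengths, one for each degree $n$. If $e_{HK}(A)<e(I)$, the degrees $n\le\varepsilon q$ already make the defect positive. If $e_{HK}(A)=e(I)$, inclusion–exclusion for two ideals shows that every term is negligible. These two observations replace tight closure and the reduction to domains. A count of monomials in two cases gives the two summands of $c(d)$.

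Section 1 fixes notation and proves a comparison lemma. Theorem 1 is proved in Section 2, the monomials are counted in Section 3, and Theorem 2 is proved in Section 4. Section 5, which neither proof needs, treats Veronese subrings.

## 1. PRELIMINARIES

We write $l(M)$ for the length of a module and $\mu(M)$ for its minimal number of generators. Apart from the existence of the Hilbert-Kunz limit, we use only textbook facts, which are recalled here.

**1.1. Multiplicities.** The Hilbert-Kunz multiplicity and the ordinary multiplicity are given by
$$e_{HK}(I)=\lim_{q\to\infty}\frac{l(A/I^{[q]})}{q^d},\qquad l(A/I^n)=\frac{e(I)}{d!}\,n^d+O(n^{d-1}),\tag{1.1.1}$$
where $I^{[q]}=(a^q\mid a\in I)$. The limit exists by [13]. One puts $e_{HK}(A)=e_{HK}(\mathfrak m)$ and $e(A)=e(\mathfrak m)$. For the graded rings below, multiplicities are taken at the homogeneous maximal ideal. Its residue field is $k$, so the colength of a homogeneous ideal is the sum of the $A$-lengths of the components of the quotient.

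**1.2. Filtrations.** A filtration $\mathcal F=\{F_n\}_{n\in\mathbb Z}$ is a descending chain of ideals with $F_n=A$ for $n\le0$, $F_1\subseteq\mathfrak m$ and $F_iF_j\subseteq F_{i+j}$. Put $R'(\mathcal F)=\bigoplus F_nt^n$ and $G(\mathcal F)=R'(\mathcal F)/(t^{-1})$. A subscript $+$ denotes the ideal generated by the components of positive degree.

Suppose that $R'(\mathcal F)$ is Noetherian. Then it is generated over $A$ by finitely many homogeneous elements [1, Theorem 1.5.5], say of degree at most $r$, where $r\ge1$. Hence $F_n\subseteq F_1^{\lceil n/r\rceil}$ for $n\ge1$. At their homogeneous maximal ideals, $R'(\mathcal F)$ and $R(I)$ have dimension $d+1$, and $G(\mathcal F)$ has dimension $d$; see [1, §4.5] and [9, §5.1].

**1.3. A regular subring.** Fix $I$ and put $e=e(I)$. Passing to the completion of $A[X]_{\mathfrak mA[X]}$ preserves the dimension and all the lengths that define our multiplicities. We may therefore assume that $A$ is complete and $k$ is infinite.

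Then $I$ contains a parameter ideal $J=(x_1,\dots,x_d)$ with $e(J)=e$ [11, §14]. By Cohen's structure theorem [11, §§28–29], $A$ is a finite module over a power series subring
$$B=k[[x_1,\dots,x_d]],\qquad\text{with maximal ideal }\mathfrak n.$$
Lengths of $A$-modules are the same over $A$ and over $B$.

The next lemma is the usual rank argument of Hilbert-Kunz theory (cf. [13], [8]), stated uniformly in the ideal. See [7] for related extensions of Lech's formula to monomial ideals in parameters.

**Lemma 1.4.** *There is a constant $C$ such that, for every $N\ge1$ and every ideal $\mathfrak a\supseteq\mathfrak n^N$ of $B$,*
$$\big|\,l(A/\mathfrak aA)-e\cdot l(B/\mathfrak a)\,\big|\le CN^{d-1}.$$

*Proof.* Let $\rho$ be the rank of $A$ over $B$, and $K$ the fraction field of $B$. Clearing denominators in an isomorphism $K^\rho\cong A\otimes_BK$ and in its inverse gives $B$-linear maps $B^\rho\to A$ and $A\to B^\rho$ with torsion cokernels $T$ and $T'$. Tensoring with $B/\mathfrak a$, we find
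$$-l(T'/\mathfrak n^NT')\le l(A/\mathfrak aA)-\rho\cdot l(B/\mathfrak a)\le l(T/\mathfrak n^NT).$$
Both outer terms are $O(N^{d-1})$, because $T$ and $T'$ have dimension less than $d$. The case $\mathfrak a=\mathfrak n^N$ shows that $\rho=e(J)=e$. $\square$

Taking $\mathfrak a=\mathfrak n^{[q]}\supseteq\mathfrak n^{dq}$ gives $l(A/J^{[q]})=eq^d+O(q^{d-1})$. Since $J\subseteq I$, we recover the familiar inequality
$$e_{HK}(I)\le e(I).\tag{1.4.1}$$

## 2. PROOF OF THEOREM 1

We begin with the version for filtrations, [4, Theorem 2.1].

**Theorem 2.1.** *Let $\mathcal F$ be a filtration such that $R'=R'(\mathcal F)$ is Noetherian, and let $I\supseteq F_1$ be $\mathfrak m$-primary. Put $G=G(\mathcal F)$ and $\mathfrak N=(t^{-1},I,R'_+)$. Then:*

(1) $e_{HK}(I)\le e_{HK}(\mathfrak N)$.

(2) *If $F_1$ is $\mathfrak m$-primary, then $e_{HK}(\mathfrak N)\le e_{HK}(G)=e_{HK}(G_+)$.*

*Proof.* (1) Fix $q$ and put $h(n)=l(A/(F_n+I^{[q]}))$. Then $h(n)=0$ for $n\le0$, and by 1.2, $h(n)=l(A/I^{[q]})$ for $n\gg0$.

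Since $(I,R'_+)\subseteq IA[t,t^{-1}]$, the degree $n$ component of $\mathfrak N^{[q]}$ lies in $(F_{n+q}+I^{[q]})t^n$. The degree $n$ component of $R'/\mathfrak N^{[q]}$ therefore maps onto $(F_n+I^{[q]})/(F_{n+q}+I^{[q]})$. Thus
$$l(R'/\mathfrak N^{[q]})\ge\sum_{n\in\mathbb Z}\big(h(n+q)-h(n)\big)=q\cdot l(A/I^{[q]}),$$
as the sum telescopes on each residue class modulo $q$. Divide by $q^{d+1}$ and let $q\to\infty$.

(2) This is Kunz's argument for a hypersurface section [10, Proposition 3.2]. Take $q$ so large that $\mathfrak m^{[q]}\subseteq F_1$. Then
$$\mathfrak N^{[q]}G=G_+^{[q]}=(\mathfrak mG+G_+)^{[q]},$$
so $e_{HK}(G)=e_{HK}(G_+)$. The module $M=R'/\mathfrak N^{[q]}$ is killed by $t^{-q}$, and each $t^{-i}M/t^{-i-1}M$ is a quotient of $M/t^{-1}M=G/G_+^{[q]}$. Hence $l(M)\le q\cdot l(G/G_+^{[q]})$, and we pass to the limit again. $\square$

*Proof of Theorem 1.* For $F_n=I^n$ we have $\mathfrak N=(t^{-1},R'_+)$, so Theorem 2.1 gives the first two inequalities. Since $l(G/G_+^n)=l(A/I^n)$, we have $e(G_+)=e(I)$. Now (1.4.1), applied in $G$, gives $e_{HK}(G)=e_{HK}(G_+)\le e(I)$. $\square$

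## 3. THE CONSTANT $c(d)$

Let $(B,\mathfrak n)$ be as in 1.3. For fixed $q$ and $n\ge0$, put
$$s=s(n)=\begin{cases}n+q&(n<q),\\ n&(n\ge q),\end{cases}\qquad\quad \mathfrak b_n=\mathfrak n^{[q]}\mathfrak n^{s-q}=\mathfrak n^{[q]}\cap\mathfrak n^{s}.$$
The last equality is clear on monomials. The degree $n$ component of $(\mathfrak n,\mathfrak nt)^{[q]}\subseteq B[\mathfrak nt]$ is $\mathfrak b_nt^n$, so the sum below is the Hilbert-Kunz function of $B[\mathfrak nt]$. Its value is known [12], [14], [5, Corollary 1.6]. We obtain it by a direct count.

**Lemma 3.1.** *We have*
$$\sum_{n\ge0}l(\mathfrak n^n/\mathfrak b_n)=q^d\Big(\frac{d(q-1)}2+1\Big)+d\binom{q+d-1}{d+1}=c(d)\,q^{d+1}+O(q^d),$$
*and the terms with $n\ge dq$ vanish.*

*Proof.* For $a\in\mathbb N^d$ put $|a|=\sum a_i$. We must count the pairs $(a,n)$ with $0\le n\le|a|$ and $x^a\notin\mathfrak n^{[q]}\cap\mathfrak n^{s(n)}$.

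If all $a_i<q$, then all $|a|+1$ values of $n$ count. There are $q^d$ such vectors $a$, and the mean of $|a|$ over them is $d(q-1)/2$. This gives the first summand.

If some $a_i\ge q$, the condition is $n\le|a|<s(n)$, that is, $n<q$ and $|a|<n+q$. Then $|a|<2q$, so $i$ is unique. Subtracting $q$ from $a_i$ leaves an arbitrary $a'\in\mathbb N^d$ with $|a'|<n$. The number of these pairs is therefore
$$d\sum_{n=0}^{q-1}\binom{n+d-1}{d}=d\binom{q+d-1}{d+1}.$$
In both cases $n<dq$. $\square$

## 4. PROOF OF THEOREM 2

We first prove the upper bound for an arbitrary $\mathfrak m$-primary ideal, which is [4, Theorem 4.1]. The use of the subring $B$ for this purpose comes from [4].

**Theorem 4.1.** *We have $e_{HK}(R(I))\le c(d)\,e(I)$, with equality if and only if $e_{HK}(A)=e(I)$. Equality also forces $e_{HK}(A)=e(A)$ and $e_{HK}(I)=e(I)$.*

Keep the notation of 1.3 and Section 3. The degree $n$ component of $(\mathfrak m,It)^{[q]}\subseteq R(I)$ is $L_nt^n$, where
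$$L_n=\begin{cases}\mathfrak m^{[q]}I^n&(n<q),\\ \mathfrak m^{[q]}I^n+I^{[q]}I^{n-q}&(n\ge q).\end{cases}$$
From $\mathfrak nA\subseteq I\subseteq\mathfrak m$ we get
$$\mathfrak b_nA\subseteq L_n\subseteq\mathfrak m^{[q]}\cap\mathfrak m^{s}.\tag{4.1.1}$$

Put $v=\mu(I)\ge d$. For $n\ge vq$, the pigeonhole principle gives $I^n=I^{[q]}I^{n-q}=L_n$. So only the degrees $0\le n<vq$ matter, and **all error terms below are uniform in this range**. In particular, every ideal of $B$ that we use contains $\mathfrak n^{(v+1)q}$, so Lemma 1.4 applies to it with error $O(q^{d-1})$.

**Lemma 4.2.** *With $e=e(I)$,*
$$c(d)\,e-e_{HK}(R(I))=\lim_{q\to\infty}\frac1{q^{d+1}}\sum_{n=0}^{vq-1}l(L_n/\mathfrak b_nA).$$

*Proof.* By Lemma 1.4 and (1.1.1),
$$l(I^n/L_n)+l(L_n/\mathfrak b_nA)=l(A/\mathfrak b_nA)-l(A/I^n)=e\cdot l(\mathfrak n^n/\mathfrak b_n)+O(q^{d-1}).$$
Sum over $n<vq$, divide by $q^{d+1}$, and apply Lemma 3.1. $\square$

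*Proof of Theorem 4.1.* Lengths are nonnegative, so Lemma 4.2 gives the inequality.

Put $\delta=e-e_{HK}(A)$. By (1.4.1), both $e(A)$ and $e_{HK}(I)$ lie between $e_{HK}(A)$ and $e$. Thus $\delta\ge0$, and if $\delta=0$, these four numbers coincide. It remains to show that the limit in Lemma 4.2 vanishes exactly when $\delta=0$.

*Suppose that $\delta>0$.* Since $\mathfrak m^{[q]}$ is generated by $\mu(\mathfrak m)$ elements, we have $l(\mathfrak m^{[q]}/\mathfrak m^{[q]}I^n)\le\mu(\mathfrak m)\,l(A/I^n)$ (cf. [2, Proposition 2.1]). This is at most $C'n^d$, with $C'$ independent of $n$ and $q$. For $n<q$, the inclusion $\mathfrak b_nA\subseteq J^{[q]}$ therefore yields
$$l(L_n/\mathfrak b_nA)\ge l(A/J^{[q]})-l(A/\mathfrak m^{[q]})-C'n^d=\delta q^d-C'n^d+o(q^d).$$
Choose $0<\varepsilon<1$ with $C'\varepsilon^d<\delta/2$. For large $q$, each term with $0\le n\le\varepsilon q$ is at least $\delta q^d/2$. Hence the limit is at least $\varepsilon\delta/2>0$.

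*Suppose that $\delta=0$.* Then $e_{HK}(A)=e(A)=e$, so
$$l(A/\mathfrak m^{[q]})=e\cdot l(B/\mathfrak n^{[q]})+o(q^d),\qquad l(A/\mathfrak m^s)=e\cdot l(B/\mathfrak n^s)+o(q^d).$$
We now use (4.1.1), Lemma 1.4, and inclusion–exclusion for colengths, first in $A$ and then in $B$:
$$\begin{aligned}
l(A/L_n)&\ge l(A/\mathfrak m^{[q]})+l(A/\mathfrak m^s)-l\big(A/(\mathfrak m^{[q]}+\mathfrak m^s)\big)\\
&\ge l(A/\mathfrak m^{[q]})+l(A/\mathfrak m^s)-l\big(A/(\mathfrak n^{[q]}+\mathfrak n^s)A\big)\\
&=e\Big(l(B/\mathfrak n^{[q]})+l(B/\mathfrak n^s)-l\big(B/(\mathfrak n^{[q]}+\mathfrak n^s)\big)\Big)+o(q^d)\\
&=e\cdot l(B/\mathfrak b_n)+o(q^d)\\
&=l(A/\mathfrak b_nA)+o(q^d).
\end{aligned}$$
Thus $l(L_n/\mathfrak b_nA)=o(q^d)$ uniformly in $n$, and the limit is zero. $\square$

We turn to the remaining inequality. As in [4, Theorem 4.8], we pair the degrees $n-q$ and $n$ and use the $q$-th power of a single element. Lemma 1.4 lets us do the latter in $B$, where it is a count of monomials.

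**Theorem 4.3.** $e_{HK}(R'(\mathfrak m))\le e_{HK}(R(\mathfrak m))$.

*Proof.* Take $I=\mathfrak m$ above, and put $M=R'(\mathfrak m)/(t^{-1},\mathfrak mt)^{[q]}$. With the convention $\mathfrak m^j=A$ for $j\le0$, its components are
$$M_n\cong\mathfrak m^n/(\mathfrak m^{n+q}+\mathfrak m^{[q]}\mathfrak m^{n-q}).$$
For $n\le-q$ this is zero, and for $n\ge q$ it is a quotient of $\mathfrak m^n/L_n$.

Let $0\le n<q$ and $\mathfrak a=x_1^qB+\mathfrak n^{n+q}$. Exactly $l(B/\mathfrak n^n)$ monomials of degree less than $n+q$ are divisible by $x_1^q$, so $l(B/\mathfrak a)=l(\mathfrak n^n/\mathfrak n^{n+q})$. Hence Lemma 1.4 and (1.1.1) give
$$l(M_{n-q})+l(M_n)=l\big(A/(\mathfrak m^{[q]}+\mathfrak m^{n+q})\big)\le l(A/\mathfrak aA)=l(\mathfrak m^n/\mathfrak m^{n+q})+O(q^{d-1}).$$
Since $L_n\subseteq\mathfrak m^{n+q}$, the last length is at most $l(\mathfrak m^n/L_n)$. Adding up all degrees, we obtain
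$$l(M)\le\sum_{n\ge0}l(\mathfrak m^n/L_n)+O(q^d).$$
Divide by $q^{d+1}$ and let $q\to\infty$. $\square$

Theorem 2 follows from Theorem 4.3 and the case $I=\mathfrak m$ of Theorem 4.1.

## 5. AN EXAMPLE: VERONESE SUBRINGS

A count like that of Section 3 gives the explicit formula of [4, Theorem 5.2], which is stated there for $c\ge d$. As usual for monomial rings, the limit is expressed through volumes; cf. [3].

**Theorem 5.1.** *Let $d\ge2$ and $c\ge d-1$. Let $\mathfrak m$ be the homogeneous maximal ideal of the Veronese subring $A=k[x_1,\dots,x_d]^{(c)}$. Then*
$$e_{HK}(R(\mathfrak m))=\frac{2^{d+1}c^{d-1}}{(d+1)!}-\frac{2c-d(d-1)}{c\,(d+1)!}\prod_{i=1}^{d-1}(c+i).$$

*Proof.* The monomials $x^at^n$ with $|a|=cj$ and $0\le n\le j$ form a $k$-basis of $R(\mathfrak m)$. Such a monomial lies in $(\mathfrak m,\mathfrak mt)^{[q]}$ if and only if $x^a\in\mathfrak m^{[q]}$ and either $n\le j-q$ or $n\ge q$. Moreover, $x^a\notin\mathfrak m^{[q]}$ if and only if $a/q\in W$, where $W$ is the union of the cubes $b+[0,1)^d$ with $b\in\mathbb N^d$ and $|b|\le c-1$.

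Thus $a$ contributes $\max\{2q-1-j,0\}$ to the colength if $a/q\notin W$. If $a/q\in W$, it contributes
$$j+1=(2q-1-j)+2(j+1-q),$$
and here $j<2q$, because $|a|<(c-1+d)q\le2cq$. The colength is therefore
$$\sum_{j=0}^{2q-1}(2q-1-j)\binom{cj+d-1}{d-1}+2\sum_{\substack{a/q\in W\\ |a|\in c\mathbb Z}}\Big(\frac{|a|}c+1-q\Big).$$
The condition $|a|\in c\mathbb Z$ defines a sublattice of index $c$. Dividing by $q^{d+1}$ and passing to the limit in these Riemann sums gives
$$e_{HK}(R(\mathfrak m))=\frac{2^{d+1}c^{d-1}}{(d+1)!}+\frac2{c^2}\int_W\big(y_1+\dots+y_d-c\big)\,dy.$$

The set $W$ consists of $\binom{c+d-1}{d}$ cubes. By symmetry, each of the $d+1$ numbers $b_1,\dots,b_d,\ c-1-|b|$ has mean $(c-1)/(d+1)$ over these cubes. So the last term equals
$$\frac2{c^2}\binom{c+d-1}{d}\Big(\frac{d(c-1)}{d+1}+\frac d2-c\Big)=-\frac{2c-d(d-1)}{c\,(d+1)!}\prod_{i=1}^{d-1}(c+i).\qquad\square$$
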